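\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}

\title{A short construction of primitive orthogonal idempotents for $R$-trivial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain a complete system of primitive orthogonal idempotents for any finite
$R$-trivial monoid as the successive differences of one recursively defined
sequence, with no lifting or orthogonalization step. The lemma behind this
construction also gives a short proof of the original formula of Berg,
Bergeron, Bhargava and Saliola.
\end{abstract}

\section{Introduction}

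In 2010, Berg, Bergeron, Bhargava and Saliola \cite{BBBS} found a recursive
formula for a complete system of primitive orthogonal idempotents in the
algebra of any finite \emph{$R$-trivial monoid}. Such a system splits the
algebra into indecomposable projective modules, and is a starting point for
computing its quiver and Cartan matrix. Their theorem covers \emph{left regular
bands}, treated by Brown \cite{B} and Saliola \cite{Sa}; the \emph{$0$-Hecke
algebras}, for which Norton's question \cite{N} was answered in type $A$ by
Denton \cite{D}; and the $J$-trivial monoids studied by Denton, Hivert,
Schilling and Thi\'ery \cite{DHST}.

The simplest earlier construction that we know is due to Nijholt, Rink and
Schwenker \cite{NRS}. They replace the weakly ordered monoids of Schocker
\cite{S}, which are used in \cite{BBBS}, by the triangularity of the regular
representation. They then build each idempotent in three stages: find an
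element with the correct diagonal, make it orthogonal to the earlier
idempotents by a two-sided Gram--Schmidt step, and make it idempotent by
applying a polynomial $1-(1-X^a)^b$, which is justified by Jordan form. A
similar lifting procedure appears in \cite{DHST}, and Steinberg \cite{St}
obtains idempotents over $\mathbb Z$ from the general lifting theorem.

We keep the triangularity and dispense with all three stages. List the left
ideals of the monoid $S$ that are generated by an idempotent as
$St_1,\dots,St_r$, from smallest to largest, and put
\[
c_0=1,\qquad c_i=\big((1-t_i)\,c_{i-1}\big)^{|S|}.
\]
Then the differences $c_{i-1}-c_i$ are the required idempotents. The point is
that $c_i$ annihilates a left ideal which contains $1-c_0,\dots,1-c_i$. This
one fact yields both idempotence and orthogonality. Section \ref{sec:chars}
recalls the triangularity, and Section \ref{sec:build} proves the theorem;
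these two sections are the whole proof, and they quote no outside result. In
Section \ref{sec:original} we show that the particular elements defined in
\cite{BBBS} can be handled with the same lemmas.

\section{$R$-trivial monoids and their characters}\label{sec:chars}

For elements $u,v$ of a monoid $S$, let $u\le v$ mean that $v\in uS$.

\begin{defn}
The monoid $S$ is \textbf{$R$-trivial} if distinct elements generate distinct
right ideals; equivalently, if $\le$ is a partial order.
\end{defn}

\begin{eg}
Left regular bands, defined by the identities $x^2=x$ and $xyx=xy$, are
$R$-trivial. So is the $0$-Hecke monoid of a finite Coxeter group, for which
$\le$ is the weak order. One monoid of each kind is worked out in the appendix.
\end{eg}

Throughout, $S$ is a finite $R$-trivial monoid with $n$ elements, and $\kk$ is
a nonzero commutative ring whose only idempotents are $0$ and $1$, such as
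$\mathbb C$, any other field, or $\mathbb Z$. We set
\[
\calL=\{St : t\in S,\ t^2=t\},\qquad r=|\calL|.
\]
For an idempotent $t$, note that $St=\{s\in S: st=s\}$.

Given $s\in S$ and $a\in\kk S$, let $\chi_s(a)$ be the coefficient of $s$ in
$sa$. Since $sx\ge s$ for all $x\in S$,
\begin{equation}\label{eq:tri}
sa=\chi_s(a)\,s+(\text{a linear combination of elements}>s).
\end{equation}
Applying this twice gives $\chi_s(ab)=\chi_s(a)\chi_s(b)$. Thus
$\chi_s\colon\kk S\to\kk$ is an algebra morphism, which we call a
\textbf{character}. On an element $x\in S$ it takes the value $1$ if $sx=s$,
and $0$ otherwise. The characters are the diagonal entries used in \cite{NRS}.
We count them by the argument that defines the descent map in
\cite[Section 2]{BBBS}, where it is credited to Steinberg.

\begin{lemma}\label{lem:chars}
There are at most $r$ distinct characters $\chi_s$.
\end{lemma}

\begin{proof}
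Given $s$, let $t$ be a maximal element of $\{x\in S: sx=s\}$. If $sx=s$, then
$stx=s$ and $tx\ge t$, so $tx=t$. In particular $t^2=t$, and $s\in St$. Hence
$sx=s$ holds exactly when $ux=u$ for all $u\in St$. So $\chi_s$ is determined
by the element $St$ of $\calL$.
\end{proof}

\section{Building the idempotents}\label{sec:build}

\begin{defn}
Idempotents $e,f$ are \textbf{orthogonal} if $ef=fe=0$. A nonzero idempotent is
\textbf{primitive} if it is not the sum of two nonzero orthogonal idempotents.
A \textbf{complete system} is a family of pairwise orthogonal primitive
idempotents with sum $1$.
\end{defn}

As in \cite{BBBS}, primitivity comes from counting. There the bound is quoted
from \cite{S}; we prove it directly.

\begin{lemma}\label{lem:count}
Any $r$ nonzero pairwise orthogonal idempotents of $\kk S$ form a complete
system.
\end{lemma}

\begin{proof}
No chain in $S$ has $n+1$ elements. So if every character vanishes at $a$, then
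$a^n=1\cdot a^n=0$ by \eqref{eq:tri}. For a nonzero idempotent $e$, some
$\chi_s(e)$ is therefore a nonzero idempotent of $\kk$, that is, $\chi_s(e)=1$.
This character vanishes on every idempotent orthogonal to $e$. By Lemma
\ref{lem:chars}, a family of nonzero orthogonal idempotents has at most $r$
members.

If $r$ such idempotents had a sum $f\ne1$, we could adjoin $1-f$. If one of
them split as $e=x+y$, we could replace it by $x=exe$ and $y=eye$. Either way
we would have $r+1$ members.
\end{proof}

By a left ideal of $S$ we mean a subset $U$, possibly empty, with
$SU\subseteq U$. Its span $\kk U$ is a left ideal of $\kk S$, so $1+\kk U$ is
closed under multiplication.

\begin{defn}
An element $c\in\kk S$ \textbf{erases} the left ideal $U$ if $c\in1+\kk U$ and
$Uc=0$.
\end{defn}

For instance, $1$ erases $\emptyset$, and $1-t$ erases $St$ when $t\in S$ is
idempotent. If $c$ erases $U$, then
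\begin{equation}\label{eq:absorb}
bc=c\quad\text{for all } b\in1+\kk U,
\end{equation}
because $(1-b)c=0$. In particular, $c$ is idempotent.

\begin{lemma}\label{lem:key}
If $a_1,\dots,a_m$ erase $V_1,\dots,V_m$ respectively, then
$(a_1\cdots a_m)^n$ erases $U=V_1\cup\dots\cup V_m$.
\end{lemma}

\begin{proof}
Both $b=a_1\cdots a_m$ and $b^n$ lie in $1+\kk U$. Let $s\in U$, so that
$sb\in\kk U$. Some $sa_j$ is zero, so $\chi_s(a_j)=0$ and hence $\chi_s(b)=0$.
By \eqref{eq:tri}, $sb$ is a combination of elements of $U$ strictly greater
than $s$. Repeating this $n$ times gives $sb^n=0$.
\end{proof}

\begin{thm}\label{thm:main}
Choose idempotents $t_1,\dots,t_r\in S$ with $\calL=\{St_1,\dots,St_r\}$ and
$|St_1|\le\dots\le|St_r|$. Define
\[
c_0=1,\qquad c_i=\big((1-t_i)\,c_{i-1}\big)^n,\qquad e_i=c_{i-1}-c_i
\qquad(1\le i\le r).
\]
Then $e_1,\dots,e_r$ is a complete system of primitive orthogonal idempotents
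for $\kk S$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:key} and induction, $c_i$ erases
$U_i=St_1\cup\dots\cup St_i$. Let $j\le i$. Then $c_jc_i=c_i$ by
\eqref{eq:absorb}. Also $c_ic_j=c_i$, since $c_i$ is a left multiple of the
idempotent $c_j$. So $c_ic_j=c_{\max(i,j)}$ for all $i,j$, and the differences
$e_i$ are pairwise orthogonal idempotents.

Next, $t_ie_i=t_ic_{i-1}\in t_i+\kk U_{i-1}$. We have $t_i\notin U_{i-1}$,
since otherwise $St_i$ would be properly contained in an earlier $St_j$. Hence
$e_i\ne0$, and Lemma \ref{lem:count} applies.
\end{proof}

\begin{remark}
The recursion can be avoided altogether. The proof uses only that $c_0=1$, that
$c_i$ erases $U_i$, and that $c_i$ is a left multiple of $c_{i-1}$. By Lemma
\ref{lem:key}, $a_i=\big((1-t_i)\cdots(1-t_1)\big)^n$ erases $U_i$, and
therefore so does $a_i\cdots a_1$. Thus the elements
$(1-a_i)\,a_{i-1}\cdots a_1$ also form a complete system.
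\end{remark}

\begin{remark}
In a left regular band each $U_i$ is a two-sided ideal. Then $(1-t_i)c_{i-1}$
already erases $U_i$, and the exponent $n$ has no effect. We get
$e_i=t_i(1-e_1-\dots-e_{i-1})$, which is Saliola's recursion \cite{Sa} run
along a linear order.
\end{remark}

\begin{remark}
For factors $a_j=1-t$, with $t$ the idempotent power of a generator, Lemma
\ref{lem:key} is essentially the argument of \cite[Section 3]{BBBS} that the
powers of their element $B_J$ stabilize. Our addition is to allow the output of
the lemma to be used again as a factor. To say that $c$ erases $U$ is to say
that $1-c$ is a right identity of $\kk U$. A criterion for the algebra of an
$R$-trivial semigroup to have a right identity is given in \cite{St}, where it
is attributed to Stein. The quotients $\kk U_i/\kk U_{i-1}$ are modules of the
kind studied by Margolis and Steinberg \cite{MS}.
\end{remark}

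\section{Recovering the original formula}\label{sec:original}

We now prove the main theorem of \cite{BBBS} for the very elements defined
there. Nothing above depends on this section.

Order $\calL$ by letting $J\preceq K$ when $J\supseteq K$. For $x\in S$, the
sequence $1\le x\le\dots\le x^n$ has a repetition, so $x^\omega:=x^n$ satisfies
$x^\omega x=x^\omega$ and is idempotent. Put $C(x)=Sx^\omega$. For an
idempotent $t$, we have $C(x)\preceq St$ if and only if $tx^\omega=t$, that is,
$\chi_t(x)=1$.

Fix an ordered generating set $\calG$ of $S$. For $J\in\calL$, let
$\calG_J=\{g\in\calG: C(g)\preceq J\}$ and
\begin{gather*}
T_J=\Big(\prod_{g\in\calG_J}g^\omega\Big)^{\omega},\qquad
B_J=\prod_{g\in\calG\setminus\calG_J}(1-g^\omega),\qquad
A_J=B_J^n,\qquad z_J=A_JT_J,\\
P_J=\sum_{m\ge0}(m+1)(1-z_J)^m z_J^2,\qquad
f_J=P_J\Big(1-\sum_{K\succ J}f_K\Big).
\end{gather*}
By Lemma \ref{lem:key}, $A_J$ erases
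$W_J=\bigcup_{g\in\calG\setminus\calG_J}Sg^\omega$. Then $B_JA_J=A_J$ by
\eqref{eq:absorb}, so $A_J$ is the stable power $B_J^\omega$ of \cite{BBBS},
and $f_J$ is the element called $e_J$ there.

\begin{lemma}\label{lem:P}
The sum defining $P_J$ is finite, and $P_J$ is a nonzero idempotent. If
$J\not\preceq K$, then $P_JP_K=0$.
\end{lemma}

\begin{proof}
Write $J=St$ with $t^2=t$, and drop the subscript $J$. By Lemma \ref{lem:key},
$c=((1-T)A)^n$ erases $ST\cup W$. The span of this set contains $TA$, so
$TAc=0$. From $(1-z)A=A(1-T)A$ we get $(1-z)^nA=Ac$, and therefore
\[
z^2(1-z)^n=AT(1-z)^nAT=A(TAc)T=0.
\]
So only the terms with $m<n$ contribute to $P$. As a polynomial in $z$, $P$ is
divisible by $z^2$. Also $1-P$ is divisible by $(1-z)^n$, because
$\sum_m(m+1)y^m$ is the power series of $(1-y)^{-2}$. Thus $P(1-P)=0$. Since
$\chi_t(A)=\chi_t(T)=1$, we have $\chi_t(P)=1$, so $P\ne0$.

Now let $K=Su$ with $u^2=u$, and suppose $J\not\preceq K$. Then $\chi_u(t)=0$,
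while $\chi_t(t)=1$. Writing $t$ as a product of generators, we find a factor
$g\in\calG_J\setminus\calG_K$. As $g^\omega$ is a factor of $T$ and
$\chi_T(T)=1$, we have $Tg^\omega=T$. Hence $T\in W_K$ and $TA_K=0$. This gives
$z_Jz_K=0$, and so $P_JP_K=0$.
\end{proof}

\begin{thm}[Berg, Bergeron, Bhargava, Saliola]
The elements $f_J$, for $J\in\calL$, form a complete system of primitive
orthogonal idempotents for $\kk S$.
\end{thm}

\begin{proof}
Write $P_i$ and $f_i$ for the elements indexed by $St_i$, in the order of
Theorem \ref{thm:main}. By Lemma \ref{lem:P}, $P_jP_i=0$ for $j<i$, and
$P_Jf_K=0$ unless $J\preceq K$. The second fact lets us rewrite the definition
as
\[
f_i=P_i(1-F_i),\qquad F_i=f_1+\dots+f_{i-1}.
\]
By induction $f_j\in\kk SP_1+\dots+\kk SP_j$. So for $j<i$ we have $f_jP_i=0$,
and hence $f_jf_i=0$. It follows that $f_iP_i=P_i$, which shows that $f_i\ne0$
and $f_i^2=f_i$. Finally, if $f_1,\dots,f_{i-1}$ are orthogonal idempotents,
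then $(1-F_i)f_j=0$ and thus $f_if_j=0$ for $j<i$. By induction all the $f_i$
are orthogonal, and Lemma \ref{lem:count} applies.
\end{proof}

\begin{remark}
In \cite{BBBS} the theorem is phrased for a weakly ordered monoid. This is a
finite monoid with a surjective morphism $C'$ onto a join-semilattice $\calL'$
and a map $D'\colon S\to\calL'$ such that
\[
uv\le u\ \Longrightarrow\ C'(v)\preceq D'(u)\ \Longrightarrow\ uv=u.
\]
That setting is no more general than ours. These implications make $\le$
antisymmetric. If $C'(x)\preceq C'(y)$, they give
$C'(x)\preceq C'(y)\preceq D'(y^\omega)$, and so $y^\omega x=y^\omega$.
Conversely, applying $C'$ to this equation gives $C'(x)\preceq C'(y)$. Hence
$C'(x)\mapsto C(x)$ identifies the ordered sets $\calL'$ and $\calL$.
\end{remark}

\section*{Appendix: Two small monoids}

We run the recursion of Theorem \ref{thm:main} by hand. In both cases $r=4$ and
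$t_4=1$, so $c_4=0$.

\subsection*{The free left regular band on $a$ and $b$}

Here $S=\{1,a,b,ab,ba\}$, and we take $(t_1,t_2,t_3)=(ab,a,b)$. No powers are
needed:
\[
c_1=1-ab,\qquad c_2=(1-a)c_1=1-a,\qquad c_3=(1-b)c_2=1-a-b+ba.
\]
The differences are
\[
e_1=ab,\qquad e_2=a-ab,\qquad e_3=b-ba,\qquad e_4=1-a-b+ba,
\]
in agreement with the appendix of \cite{BBBS}.

\subsection*{The $0$-Hecke monoid of $\mathfrak S_3$}

This monoid is generated by idempotents $a,b$ with $aba=bab$; call this element
$w$. We take $(t_1,t_2,t_3)=(w,a,b)$, and find $c_1=1-w$ and $c_2=1-a$. This
time $(1-b)c_2$ is not idempotent. Its powers stabilize at the square, which is
\[
c_3=1-a-b+ab+ba-w.
\]
The resulting system is
\begin{gather*}
e_1=w,\qquad e_2=a-w,\qquad e_3=b-ab-ba+w,\\
e_4=1-a-b+ab+ba-w.
\end{gather*}

\end{document}
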